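\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Quasiparticle decay without a threshold in neutral graphene and graphene stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-temperature electron-electron lifetime of a Dirac quasiparticle is obtained in the limit of small momentum $k$, for one neutral graphene plane and for a Coulomb-coupled stack. The decay rate is not linear in $k$, and it does not vanish below a threshold. An arbitrarily weak lattice correction to the cones lets a carrier pass almost all its momentum to a carrier of the other valley or the opposite charge, while two soft fermions are emitted. The rate scales as $k^4/|\ln k|^{23/8}$ in a plane and as $k^{27/8}$ in a stack. Both prefactors are determined.
\end{abstract}

\maketitle

Time-resolved photoemission from graphite gave decay rates roughly proportional to the excitation energy \cite{Xu}. Gonz\'alez, Guinea and Vozmediano \cite{GGV} attributed this to the unscreened Coulomb interaction between Dirac electrons in a stack of neutral planes. At second order, ${\rm Im}\,\Sigma$ jumps at the mass shell by an amount linear in energy, and they identified the jump with the decay rate. This law is often quoted for undoped graphene \cite{DHT,HBD}.

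A value taken at a discontinuity is sensitive to small corrections. Dynamical screening removes the jump \cite{Schutt,Basko}. The renormalization of the velocity makes the dispersion concave, which forbids pair emission \cite{FA09,Schutt}, while trigonal warping can allow it in some directions \cite{Golub,Basko}. The most complete analysis we know is that of Basko \cite{Basko}. He concluded that decay requires the lattice curvature to exceed a critical value, and argued that this holds beyond any particular approximation. Carriers of low energy would then have an infinite lifetime.

Here we show that there is no such threshold, and we calculate the rate that replaces it. The main results are Eq.~(\ref{stack}) for the stack and Eq.~(\ref{plane}) for the plane. They are the leading terms of expansions whose parameters vanish as $k\to0$, at the physical number of flavors. We assume that the ground state is the clean, neutral semimetal, and we estimate the omitted diagrams by power counting.

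We set $\hbar=1$ and absorb the background dielectric constant in $e^2$. Each plane $n$ carries $N$ two-component fields $\Psi_{nj}$, half of them in each valley $\nu=\pm1$. In graphene $N=4$. The hamiltonian is
\begin{align}
{\cal H}&=\sum_{n,j}\int d^2r\,\Psi_{nj}^\dagger h_j(-i\nabla)\Psi_{nj}
+\frac{e^2}{2}\sum_{n,n'}\int \frac{d^2r\,d^2r'\,\rho_n(\vec r)\rho_{n'}(\vec r\,')}{\sqrt{|\vec r-\vec r\,'|^2+(n-n')^2d^2}},\nonumber\\
h_j(\vec p)&=v_0\,\vec\sigma\cdot\vec p-\nu\zeta_3\left[(p_x^2-p_y^2)\sigma_x-2p_xp_y\sigma_y\right]-\zeta_0p^2 ,
\label{ham}
\end{align}
where $\rho_n$ is the density measured from neutrality and $d$ is the spacing. This is the model of Ref.~\cite{GGV} with the leading lattice corrections added: the warping $\zeta_3$ and the electron-hole asymmetry $\zeta_0$. A single plane corresponds to $d=\infty$.

The carriers form four branches $b=(Q,\nu)$, with $Q=1$ for electrons and $Q=-1$ for holes. For $\zeta_0=\zeta_3=0$, flavor symmetry and charge conjugation give all of them the same dressed energy $E_k=v_kk$. To first order in the lattice terms,
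\begin{equation}
E_b(\vec k)=E_k+Q\,w_\nu,\qquad w_\nu=-(\zeta_0+\nu\zeta_3\cos3\varphi)\,k^2 ,
\label{branches}
\end{equation}
where $\varphi$ is the direction of $\vec k$ and the $\zeta$'s now denote renormalized values. We shall see that $E_k$ is concave. Its curvature $\eta=-d\ln v_k/d\ln k$ vanishes as $1/|\ln k|$ in a plane and as $k^{1/2}$ in a stack. In both cases, therefore, $\eta\ll1$ and $|w_\nu|\ll\eta vk$ at low energy.

Consider the decay of a carrier $(b,\vec k)$ into any number of carriers. Call the product of largest momentum hard and let $b'$ be its branch. Let $P$ be the sum of the moduli of the other momenta, and omit the lattice terms at first.

For $P\le k/2$, concavity gives $E_{k-P}\ge E_k-PE'_{k/2}$, and $E_p\ge v_{k/2}\,p$ for each of the other products. The final energy then exceeds $E_k$ by at least $P(v_{k/2}-E'_{k/2})\sim\eta vP$. For $P>k/2$, either all the momenta are below $3k/4$ or their moduli add up to more than $5k/4$, and the excess is at least of order $\eta vk$. Against this cost the lattice terms supply an energy $\Delta+O(\zeta kP)$, where
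\begin{equation}
\Delta=E_b(\vec k)-E_{b'}(\vec k).
\label{Delta}
\end{equation}
Since $\zeta k\ll\eta v$, the lowest branch at a given $\vec k$ is stable. Any higher branch can decay, however small $\Delta$ is, because the cost vanishes with $P$. All products but one are then soft, with $P\lesssim\Delta/\eta v\ll k$.

The charge of each flavor is conserved, so a change of branch needs at least two soft fermions. Take an initial electron of flavor $j$, with $\vec k$ along $x$; holes follow by charge conjugation. The electron drops to a soft state and transfers momentum $\simeq\vec k$ and energy $\simeq E_k$ to a pair of flavor $j'$. The hard member of this pair is either the electron ($s=1$) or the hole ($s=-1$). For the soft fields $\psi$ this is a contact process, as in beta decay. Its vertex, located at the hard carrier, is
\begin{equation}
W\sum_{\pm}C_\pm\,\psi^\dagger_{j\pm}\psi_{j'\pm}\quad(s=1),\qquad\qquad
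W\sum_{\pm}C_\pm\,\psi^\dagger_{j\pm}\psi^\dagger_{j'\pm}\quad(s=-1).
\label{vertex}
\end{equation}
Here $W$ is the screened interaction at $(k,E_k)$, and $\pm$ is the eigenvalue of $\sigma_x$. All the hard spinors have $\sigma_x=1$, so $C_+=1$ and $C_-=0$ at tree level. Within one plane, the $s=-1$ vertex vanishes for $j'=j$ by the exclusion principle.

Let $u=E_k'$ be the velocity of the hard carrier. Including recoil, a soft fermion of momentum $\vec p$ and direction $\theta$ costs an energy $v_pp-up_x$. Evaluating $v_p$ at the typical soft momentum and writing $\beta=u/v_p<1$, we find the densities of final states
\begin{equation}
D_\pm(\epsilon)=\int\frac{d^2p}{(2\pi)^2}\,\frac{1\pm\cos\theta}{2}\,
\delta\big(\epsilon-v_pp\,(1-\beta\cos\theta)\big)
=\frac{(1\pm\beta)\,\epsilon}{4\pi v_p^2(1-\beta^2)^{3/2}} .
\end{equation}
The off-diagonal part of the band projector is odd in $\theta$ and drops out. The rate into one flavor of one plane is
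\begin{equation}
\Gamma=2\pi W^2\sum_\pm C_\pm^2\int_0^\Delta d\epsilon\,D_\pm(\epsilon)D_\pm(\Delta-\epsilon)
=\frac{W^2\Delta^3}{48\pi v_p^4}\,
\frac{(1+\beta)^2C_+^2+(1-\beta)^2C_-^2}{(1-\beta^2)^3}.
\label{master}
\end{equation}
The resulting widths are much smaller than $\Delta$, the distance to the edge of the continuum, so the golden rule applies. We write $1/\tau$ for the sum of (\ref{master}) over all channels.

To find $W$ we need the polarization of a plane. Away from the cone $\omega=vq$ it is \cite{GGV94,Basko}
\begin{equation}
\Pi(q,\omega)=\frac{Nq^2}{16\sqrt{v^2q^2-\omega^2}} .
\label{bubble}
\end{equation}
At $(k,E_k)$ the divergence is cut off by the curvature. A nearly collinear pair with momentum fractions $x$ and $1-x$ has transverse energy $vp_\perp^2/[2kx(1-x)]$. Integration over $p_\perp$ gives
\begin{equation}
\Pi(k,E_k)\simeq\int\frac{d^2p}{(2\pi)^2}\frac{N}{E_p+E_{|\vec k-\vec p|}-E_k}
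\simeq\frac{Nk}{4\pi}\int_0^1dx\left[\frac{2kx(1-x)}{v\,(E_{xk}+E_{(1-x)k}-E_k)}\right]^{1/2}.
\label{picone}
\end{equation}
It remains to find $E_k$, $W$, $\beta$ and $C_\pm$. The two geometries differ at this point.

i) \emph{The stack.} The bare interaction is $(2\pi e^2/q)\sinh qd/(\cosh qd-\cos k_zd)$. At long wavelengths its inverse is $d(k_z^2+q^2)/4\pi e^2$, and the $q^2$ term is negligible beside $\Pi\propto q$. Short-distance contributions to the polarization are also $O(q^2)$, because the charge of each plane is conserved. The same conservation law cancels the quasiparticle residue against the density vertex, so that only the renormalized velocity $v$ enters. The screened interaction between planes a distance $nd$ apart is then
\begin{equation}
W_n=d\int\frac{dk_z}{2\pi}\,\frac{e^{ik_znd}}{k_z^2d/4\pi e^2+\Pi}=W_0\,e^{-|n|/n_*},
\qquad W_0=\sqrt{\frac{\pi e^2d}{\Pi}},\qquad n_*=\frac1{2\Pi W_0}.
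\label{Wn}
\end{equation}
With (\ref{bubble}),
\begin{equation}
W_0(q,\omega)=\frac{A}{q}\,(v^2q^2-\omega^2)^{a},\qquad a=\frac14,\qquad A=4\sqrt{\frac{\pi e^2d}{N}} .
\label{W0}
\end{equation}
This is the limit $qd\to0$ of the screened potential of Ref.~\cite{GGV}. It scales as $q^{-1/2}$, so the interaction is irrelevant and $v$ stays finite. Screening has a similar effect in nodal-ring semimetals \cite{HMK}.

The leading correction to $E_k$ is the self energy of first order in $W_0$, which can be found in closed form. Set $v=1$ and $z=E/k$, and keep $a$ general. For $|z|>1$,
\begin{equation}
{\rm Im}\,\Sigma(k,E)=\int\frac{d^2k'}{(2\pi)^2}\,\frac{1+{\rm sgn}(E)\cos\phi}{2}\,
{\rm Im}\,W_0(q,|E|-k'),
\end{equation}
where $q=|\vec k-\vec k'|$ and $\phi$ is the angle between $\vec k$ and $\vec k'$. For $E>0$ put $k'+q=k\xi$ and $k'-q=ky$. Then
\begin{equation}
d^2k'=\frac{2k'q\,d\xi\,dy}{\sqrt{(\xi^2-1)(1-y^2)}},\qquad
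\frac{1+\cos\phi}2=\frac{k(1+\xi)(1+y)}{4k'},\qquad
(E-k')^2-q^2=k^2(z-\xi)(z-y).
\end{equation}
For $E<0$ reverse the signs of $\xi$ and $y$. In both cases the integral factorizes. With $m(y)=|(1+y)/(1-y)|^{1/2}$ and $K=Ak^{2a+1}/8\pi^2$,
\begin{equation}
{\rm Im}\,\Sigma=-K\sin(\pi a)\,IJ,\qquad
I=\int_{-1}^1dy\,m(y)|z-y|^a,\qquad
J=\left|\int_{{\rm sgn}\,z}^{z}d\xi\,m(\xi)|z-\xi|^a\right| .
\label{imsigma}
\end{equation}
The analytic function with this imaginary part is given, for $-1<z<1$, by
\begin{equation}
\Sigma=-\frac{K}{2\sin\pi a}\,(Y_-+e^{i\pi a}Y_+)(Y_-+e^{-i\pi a}Y_+),\qquad
Y_\pm=\left|\int_z^{\pm1}dy\,m(y)|z-y|^a\right| .
\label{sigma}
\end{equation}

To verify this, continue (\ref{sigma}) through the upper half plane. The first factor is $\int_{-1}^1m(y)(z-y)^ady$, which becomes $I$ for $z>1$ and $e^{i\pi a}I$ for $z<-1$. The function $Y_+$ is $(1-z)^{a+1/2}$ times a function regular at $z=1$, and becomes $-ie^{-i\pi a}J$ for $z>1$. Likewise $Y_-\propto(1+z)^{a+3/2}$ becomes $-ie^{i\pi a}J$ for $z<-1$. Thus, for $\pm z>1$,
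\[
\Sigma=-\frac{KI^2}{2\sin\pi a}\pm Ke^{\mp i\pi a}IJ ,
\]
in agreement with (\ref{imsigma}). For $-1<a<-1/2$ the diagram converges. In that range both the diagram and (\ref{sigma}) vanish at large $|z|$ and have integrable singularities at $z=\pm1$, so they coincide. Continuation to $a=1/4$ discards only cutoff terms linear in $E$ and $\vec\sigma\cdot\vec k$, which are already included in $v$ and the residue.

On the mass shell $Y_+=0$ and $Y_-=2^{5/4}B$, where $B=\Gamma(\frac34)\Gamma(\frac32)/\Gamma(\frac94)\simeq0.96$. Restoring $v$, we obtain the concave dispersion
\begin{equation}
E_k=vk(1-\kappa),\qquad \kappa=\frac{2B^2}{\pi^2}\sqrt{\frac{\pi e^2kd}{Nv}},\qquad \eta=\frac\kappa2 .
\label{kappa}
\end{equation}
Equation (\ref{picone}) now gives
\begin{equation}
\Pi(k,E_k)=\frac{Nk\mu}{2\pi v\sqrt{2\kappa}},\qquad
\mu=\int_0^1dx\left[\frac{x(1-x)}{1-x^{3/2}-(1-x)^{3/2}}\right]^{1/2}\simeq0.9 .
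\label{mu}
\end{equation}
The integrand of $\mu$ stays between $0.81$ and $0.93$.

We next estimate the remaining diagrams, with the dressed $E_k$ on every line. An extra interaction line with generic momenta costs a factor $\kappa$. Nearly collinear intermediate states are more important, since they have transverse momenta $k\sqrt\eta$ and energy denominators of only $\eta vk$. A line with $q_\parallel\sim k$ then costs $Wk/(v\sqrt\eta)$, where $W\sim v\kappa^{5/4}/k$. A line with $q_\parallel\sim k\sqrt\eta$ costs $Wk/v$, where $W\sim v\kappa^{3/4}/k$. Both factors are of order $\kappa^{3/4}$, and the region between them can add a logarithm.

A closed fermion loop brings a sum over planes and flavors, of order $Nn_*\sim\kappa^{-3/4}$, which compensates one line. Loops with two legs are already contained in $W_n$. Odd loops vanish by charge conjugation, up to lattice corrections, and every other loop brings at least two lines. The expansion parameter is therefore $\kappa^{3/4}$, up to logarithms. The coupling is weaker still at the soft scale, so $C_\pm$ keep their tree values.

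The soft fermions have $v_p\simeq v$, while $u=v(1-3\kappa/2)$. Hence $1-\beta^2\simeq3\kappa$. The pair may be created in any plane, and $\sum_nW_n^2\simeq n_*W_0^2=W_0/2\Pi$. Each branch contains $N/2$ flavors. Summing (\ref{master}) gives
\[
\frac1\tau=\frac{NW_0}{\Pi}\sum_{b'}\frac{\Delta^3}{1296\pi v^4\kappa^3},
\]
where $b'$ runs over the branches with $\Delta>0$. With (\ref{Wn}), (\ref{kappa}) and (\ref{mu}), this is
\begin{equation}
\boxed{\;\frac1\tau=\frac{2^{5/4}\pi^{5/2}}{1296\,B^2\mu^{3/2}}\sum_{b'}\frac{\Delta^3}{\kappa^{5/4}(vk)^2}\;\propto\;k^{27/8}\;}
\label{stack}
\end{equation}
The numerical factor is about $0.04$. The largest relative correction comes from the curvature of the soft dispersion. It is of order $(\Delta/\kappa vk)^{1/2}\propto k^{1/4}$.

ii) \emph{The single plane.} Here the velocity grows without bound, $v_p=v_k+(e^2/4)\ln(k/p)$ \cite{GGV94}. The coupling $\alpha_k=e^2/v_k$ tends to zero, and $\eta=\alpha_k/4$. The counting above now gives the expansion parameter $\alpha_k^{1/2}$. This also governs screening, since $(2\pi e^2/k)\Pi(k,E_k)\sim N\alpha_k^{1/2}$ by (\ref{picone}). We may thus take $W=2\pi e^2/k$.

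The soft momenta, however, are of order $k^2$ up to logarithms. With $\ell=\ln(k/p)$, the product $\alpha_k\ell$ does not vanish as $k\to0$, and all its powers must be summed. Below the scale $k$ the hard carrier acts as a point charge moving with velocity $u$, as in heavy-quark theory \cite{Georgi} and in the treatment of soft pairs in Ref.~\cite{LL}. At the vertex its charge changes from $1$ to $s$, which produces logarithms of the x-ray edge type \cite{ND}.

We eliminate a shell of momenta $q$ of logarithmic width $d\ell$, to first order in $\alpha=e^2/v_q$. Write $V_q=2\pi e^2/q$ and $\beta=u/v_q$, and let $\Lambda_\pm=(1\pm\vec\sigma\cdot\hat q)/2$ be the band projectors. The soft fields are not renormalized at this order, and the vertex receives two kinds of correction.

First, a soft fermion interacts with the hard carrier. The vertex can create an electron in the shell, which the final charge $s$ scatters out of it. Alternatively, the initial charge can lift an electron out of the filled shell, and the vertex refills the vacancy. These two orderings have opposite fermionic signs, and together they change each electron leg by
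\begin{equation}
\int_{\rm shell}\frac{d^2q}{(2\pi)^2}V_q\left[-\frac{s\,\Lambda_+}{v_qq-uq_x}+\frac{\Lambda_-}{v_qq+uq_x}\right].
\end{equation}
After $\vec q\to-\vec q$ in the second term, this matrix is seen to be diagonal in $\sigma_x$. Its entries are $\frac12(1-s)\,\alpha\,g_\pm\,d\ell$, where
\begin{equation}
g_\pm=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\frac{1\pm\cos\theta}{1-\beta\cos\theta}
=\gamma\pm\frac{\gamma-1}{\beta},\qquad\gamma=\frac1{\sqrt{1-\beta^2}} .
\end{equation}
For $s=1$ the correction vanishes, and so does that of the hole leg.

Second, the two soft fermions interact with each other. Their shell momenta are opposite, so the energy denominator is $2v_qq$. Let $C$ denote the spinor structure of (\ref{vertex}). The two time orderings give
\[
\frac{V_q}{2v_qq}\,(\Lambda_+C\Lambda_-+\Lambda_-C\Lambda_+)\quad(s=1),\qquad
-\frac{V_q}{2v_qq}\,(\Lambda_+\otimes\Lambda_-+\Lambda_-\otimes\Lambda_+)\,C\quad(s=-1).
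\]
Choose phases so that $\sigma_y$ exchanges the two eigenvectors of $\sigma_x$. In both cases the shell integral is $dC_\pm=s\alpha(C_\pm-C_\mp)\,d\ell/8$.

Since $\alpha\,d\ell/4=-d\beta/\beta$, the two corrections combine into an equation with no free parameter:
\begin{equation}
-\beta\frac{dC_\pm}{d\beta}=\frac s2\,(C_\pm-C_\mp)+4(1-s)\,g_\pm C_\pm,\qquad C_+(1)=1,\quad C_-(1)=0 .
\label{flow}
\end{equation}
The singularity of $g_+$ at $\beta=1$ is integrable. The matching region $1-\beta\sim\alpha_k$ thus contributes only $O(\alpha_k^{1/2})$, in agreement with the power counting.

For $s=1$ the solution is $C_\pm=(\beta\pm1)/2\beta$. This can be checked independently. The vertex is then a fixed combination of the conserved flavor density $\psi_j^\dagger\psi_{j'}$ and its current $v_q\psi_j^\dagger\sigma_x\psi_{j'}$, and neither is renormalized.

For $s=-1$, Eq.~(\ref{flow}) preserves the inequalities $0\le C_-\le C_+$. It follows that $\sqrt\beta\,G\le C_+\le G$, where
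\begin{equation}
\ln G=8\int_\beta^1\frac{d\beta'}{\beta'}\,g_+(\beta')
=8\left[\frac{\sqrt{1-\beta^2}-1+\beta}{\beta}+{\rm arccosh}\frac1\beta\right].
\label{G}
\end{equation}

Inserting these results in (\ref{master}) gives
\begin{equation}
\boxed{\;\frac1\tau=\frac{\pi\alpha_k^2}{12}\sum_{b'}N_{b'}\,\Phi_s(\beta)\,\frac{\Delta^3}{(v_kk)^2},\qquad
\Phi_s=\beta^4\,\frac{(1+\beta)^2C_+^2+(1-\beta)^2C_-^2}{(1-\beta^2)^3}\;}
\label{plane}
\end{equation}
The sum again runs over $\Delta>0$, with $s=QQ'$. The multiplicity is $N_{b'}=N/2$ for a branch of the other valley and $N/2-1$ for the oppositely charged branch of the same valley. The velocity ratio is $\beta=(1+\alpha_k\ell/4)^{-1}$, with $\ell\simeq\ln(\alpha_kv_kk/\Delta)$. In particular,
\[
\Phi_{1}=\frac{\beta^2(1+6\beta^2+\beta^4)}{2(1-\beta^2)^3}.
\]
The relative corrections to (\ref{plane}) are of order $\alpha_k^{1/2}$ and $1/\ell$, up to logarithms of these quantities.

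As $k\to0$ we have $v_k\simeq(e^2/4)|\ln k|$ and $\ell\simeq|\ln k|$, with $k$ in units of the cutoff. Thus $\beta\to1/2$ whatever the bare coupling, and the $\Phi_s$ tend to universal positive numbers. One finds $\Phi_1\to41/54$, while $\Phi_{-1}$ is fixed by (\ref{flow}).

The last ingredient is the renormalization of the warping, studied in Refs.~\cite{AKT,FA08}. At first order it follows from the exchange energy. The lower off-diagonal element of $h_j(\vec q)$ has the phase
\[
e^{i\theta}-\frac{\nu\zeta_3q}{2v}\left(e^{-2i\theta}-e^{4i\theta}\right),
\]
and the self energy is half the convolution of this phase with $V$. The expansion of $|\vec k-\vec q|^{-1}$ contains the term $(3k^2/4q^3)\cos2(\theta-\varphi)$. This gives $d\ln\zeta_3=3\alpha\,d\ell/32$, so that $\zeta_3\propto v_k^{3/8}$. The parameter $\zeta_0$ does not affect the phase and does not run. For the two upper branches and $\cos3\varphi\ne0$, the dominant splitting is therefore $\Delta\simeq2|\zeta_3\cos3\varphi|k^2$, and (\ref{plane}) becomes
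\begin{equation}
\frac1\tau\propto k^4\,v_k^{9/8-4}\,|\cos3\varphi|^3\propto\frac{k^4\,|\cos3\varphi|^3}{|\ln k|^{23/8}} .
\label{law}
\end{equation}
This limit is approached very slowly, because $G$ grows to about $e^{16}$ at $\beta=1/2$. At finite $k$ one should use (\ref{plane}).

The same mechanism operates when screening is strong. Let $N\to\infty$ at fixed $g=\pi N\alpha_k/8$ and fixed large $\ell$. The curvature is then \cite{GGV99,Son}
\[
\eta=\frac{8}{\pi^2N}\int_0^{\pi/2}\frac{g\cos^2\theta\,d\theta}{1+g\cos\theta},
\]
and the expansion parameter is $N^{-1/2}$. Now $C_\pm$ keep their tree values, $1-\beta^2\simeq2\eta\ell$ with $\ell\simeq\ln(\eta v_kk/\Delta)$, and $W=1/\Pi(k,E_k)$. Equations (\ref{master}) and (\ref{picone}) give
\begin{equation}
\frac1\tau=\frac{\pi}{24N\tilde\mu^2\eta^2}\sum_{b'}\frac{\Delta^3}{\ell^3(v_kk)^2},\qquad
\tilde\mu=\int_0^1dx\left[\frac{x(1-x)}{-x\ln x-(1-x)\ln(1-x)}\right]^{1/2}.
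\label{largeN}
\end{equation}

We can now locate the earlier results. At weak coupling and for $\alpha_k\ell\ll1$, the rate in a plane follows from the second-order collinear integral, Eq.~(A3) of Ref.~\cite{Basko}. We evaluate it with both valleys and with the dressed energies (\ref{branches}) on every line. For an electron, with $x_3=1-x_1-x_2$ and all $x_i>0$,
\begin{align}
\frac1\tau=\alpha_k^2v_kk\sum_{j'}\int&dx_1dx_2\,\sqrt{x_1x_2x_3}
\left[\frac1{(1-x_1)^2}-\frac{\delta_{jj'}}{(1-x_1)(1-x_2)}\right]\nonumber\\
&\times\Theta\Big(w_\nu(1-x_1^2)-w_{\nu'}(x_2^2-x_3^2)+\frac{\alpha_kv_kk}{4}\sum_ix_i\ln x_i\Big).
\label{cross}
\end{align}
For $\zeta_0=0$ and $w_\nu\gg\alpha_kv_kk$, almost the whole triangle contributes. The rate is then $2\pi(N/24+2/3-\ln2)\alpha_k^2v_kk$, which is the linear law of Ref.~\cite{GGV} with the coefficient of Ref.~\cite{Basko}. That law thus requires the warping to dominate the Coulomb curvature, a condition which always fails at low energy.

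In the opposite limit only the corners $x_2\to1$ and $x_3\to1$ survive. In each open corner the two small fractions add up to less than $4\Delta/\alpha_k\ell v_kk$. The contribution per flavor is $8\pi\Delta^3/[3\alpha_k\ell^3(v_kk)^2]$. This agrees with (\ref{plane}) as $\beta\to1$, and checks its normalization.

The threshold of Ref.~\cite{Basko} arises because the self energy lowers the initial carrier, while the edge of the continuum is computed with bare energies. The states at that edge consist of one hard carrier and two soft ones. By the symmetry behind (\ref{branches}), this hard carrier is lowered by the same amount as the initial one. The shift cancels in $\Delta$ and cannot close the channel.

These results concern the intrinsic electron-electron rate. Phonons, disorder and doping add contributions of their own. For a plane with $v\simeq7$ eV\,\AA, $\zeta_3\simeq5$ eV\,\AA$^2$ \cite{Basko} and $\alpha_k\simeq1$, the large-$N$ curvature gives $\Delta<\eta vk$ below about $0.5$ eV, although the prefactors are not accurate at such a coupling. With the stack parameters of Ref.~\cite{GGV}, $n_*$ exceeds unity only below about $0.05$ eV. Equation (\ref{stack}) therefore applies to stacks with negligible interplane hopping. It does not describe the measurements on Bernal graphite in the eV range, where the full band structure matters \cite{Spataru,Moos}.

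The decay found here leaves almost all the energy in a single carrier, while changing its valley, its charge or both. It therefore relaxes valley polarization and multiplies carriers at arbitrarily low energy, without phonons or defects. Its kinematics requires only a concave dispersion and gapless branches whose degeneracy is lifted by the lattice. We expect it to occur in other Dirac materials with these properties.

\end{document}
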